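# Butterfly Networks with Strategic Users: A Short Proof of the Price-of-Anarchy Bounds for Inter-Session Network Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selfish users of a network coding system need not choose the rates that a planner would choose. For a butterfly network shared by two coding users and any number of routing users, Mohsenian-Rad, Huang, Wong, Jaggi, and Schober found the worst-case efficiency of a Nash equilibrium. It is 1/4 when the side links are free and the coding users split the price of encoded packets, and 1/5 when the side links are costly. Their proofs classify the equilibria and solve a minimization problem for each class. In this paper, we give a short, self-contained proof of both results. We compute neither the set of equilibria nor the optimal allocation. The bound 1/4 follows from three elementary deviations and one completed square, and the bound 1/5 from the Cauchy–Schwarz inequality. We also show that both values are reached only in the limit of many users. With costly side links and $N$ users, the worst-case efficiency is exactly $(N+2)/(5N+8)$.

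## I. Introduction

Network coding, introduced by Ahlswede *et al.* [1], lets a node combine packets before sending them on. In *inter-session* network coding, the combined packets belong to different users, so the saving depends on rates that these users choose independently. Mohsenian-Rad *et al.* [2], [3] determined how much is lost when the choices are selfish. Here we ask two questions about their results: (a) *Which properties of an equilibrium are needed to bound the loss?* (b) *How does the loss depend on the number of users?*

Congestion pricing allocates rates efficiently when users take prices as given [4]. When users anticipate their effect on prices, they play a game, and the worst ratio of equilibrium surplus to optimal surplus is the *price-of-anarchy* (PoA). Johari and Tsitsiklis [5] proved that the PoA is 2/3 for routing with linear prices. We borrow their device of replacing utilities by tangent lines, which is also used in [2]. The general idea of bounding the PoA by adding up first-order equilibrium inequalities is known as well; see Harks and Miller [6] and Roughgarden and Schoppmann [7].

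The work closest to ours is [2], whose main results are its Theorems 8 and 11. For free side links, it lists the equilibria in three parameter regimes, splits these further, and minimizes the efficiency over each piece. For costly side links, it first solves the planner's problem in three regimes. Both proofs omit the details of some regimes. Later papers study repeated play [8] and average cost pricing [9]. We know of no shorter proof for the original games. Our theorem numbers and comparisons refer to [2]; we have not compared our argument with the appendices of the journal version [3].

The contributions of this paper are the following:

- *Zero-cost side links:* We prove the value 1/4 without classifying equilibria. The new step is inequality (8), which holds at every equilibrium, whether or not the two coding rates are equal.
- *Non-zero-cost side links:* We prove the value 1/5 without solving the planner's problem, by comparing it with the problem in which the side links are free.
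- *Dependence on the number of users:* We show that the PoA for $N$ users exceeds its limit by an amount of order $1/N$ in both games, and we find it exactly in the second.

The model, the limiting constants, and the shapes of the worst-case examples are due to [2]. None of our proofs relies on a result from the literature. Table I summarizes what is proved.

**Table I. Results and their counterparts in [2]**

| Side links | Users | PoA | In [2] | Here |
|---|---|---|---|---|
| Free | $N=2$ | $1/3$ (single price), $12/25$ (split price) | Theorem 7 | Theorem 1 |
| Free | any $N$ | $1/4$ (split price), as $N\to\infty$ | Theorem 8 | Theorem 2 |
| Costly | any $N$ | $1/5$, as $N\to\infty$ | Theorem 11 | Theorem 3 |

Section II recalls the routing game. Sections III and IV treat free and costly side links, respectively, and Section V concludes. The proofs are in the Appendix.

## II. Background: The Game with Routing Flows Only

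Users $1,\dots,N$, where $N\ge2$, share one bottleneck link. We keep the assumptions of [2].

**Assumption 1 (Utilities).** Each utility $U_n$ on $[0,\infty)$ is non-negative, concave, strictly increasing, and differentiable. We allow $U_n'(0)=+\infty$.

**Assumption 2 (Price and Cost).** At load $q$, the bottleneck link has unit price $aq$ and cost $aq^2/2$, where $a>0$.

Dividing all utilities, prices, and costs by $a$ changes neither the equilibria nor any ratio of surpluses. We therefore take $a=1$.

**Problem 1 (Routing).** Maximize the aggregate surplus $\sum_n U_n(x_n)-q^2/2$ over $\boldsymbol x\ge0$, where $q=\sum_n x_n$.

**Game 1 (Routing).** User $n$ chooses $x_n\ge0$ and receives $U_n(x_n)-x_nq$.

**Definition 1.** A *Nash equilibrium* is a strategy profile at which no user gains by deviating alone. Its *efficiency* is its aggregate surplus divided by the optimal aggregate surplus, which is positive by Assumption 1. For a given game, $\mathrm{PoA}_N$ is the infimum of the efficiency over all system parameters with $N$ users and all Nash equilibria. Finally, $\mathrm{PoA}=\inf_{N\ge2}\mathrm{PoA}_N$.

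Throughout, $\gamma_n=U_n'(x_n)>0$ denotes the marginal utility at the rate under consideration. The payoff in Game 1 is concave in $x_n$, with derivative $\gamma_n-q-x_n$. Hence $x_n$ is a best response if and only if

$$\gamma_n\le q+x_n,\qquad\text{with equality if }x_n>0. \tag{1}$$

The same condition describes the routing users in the two games below.

## III. The Game with Network Coding and Routing Flows: Side Links with Zero Cost

### A. Problem Formulation

In the butterfly network, users $1$ and $N$ are *coding users*, and users $2,\dots,N-1$ are *routing users*. Packets of the coding users are combined at rate $\min(x_1,x_N)$ and decoded with the help of two free side links. The bottleneck load is thus

$$q=\sum_{n=2}^{N-1}x_n+\max(x_1,x_N).$$

**Problem 2 (Free Side Links).** Maximize $\sum_nU_n(x_n)-q^2/2$ over $\boldsymbol x\ge0$. We denote the optimal value by $S^{\mathrm{opt}}$.

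Each coding user pays a fraction $\beta\in(0,1]$ of the price of an encoded packet. It is convenient to define the *billed rates*

$$b_n=\begin{cases}x_n-(1-\beta)\min(x_1,x_N), & n\in\{1,N\},\\ x_n,&\text{otherwise.}\end{cases}$$

**Game 2 (Free Side Links).** User $n$ chooses $x_n\ge0$ and receives $U_n(x_n)-b_nq$.

### B. Users' Best Responses

At any given equilibrium, we label the coding users so that $x_1\ge x_N$. We will not need formulas for the best responses, only the following necessary conditions.

**Proposition 1.** *At every Nash equilibrium of Game 2,*

$$\gamma_n\le q+b_n\quad\text{for all }n, \tag{2}$$

$$\gamma_nx_n\ge qb_n\quad\text{for all }n, \tag{3}$$

$$\gamma_N\le\beta q\quad\text{if }x_N<x_1. \tag{4}$$

The proof is in Appendix A. In words, no user wants to speed up, no user wants to slow down, and the slower coding user does not want to catch up.

### C. Nash Equilibrium and Price-of-Anarchy

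Given rates $\boldsymbol x$ with finite marginal utilities and a load $q$, define

$$\sigma=\max\{\gamma_1+\gamma_N,\gamma_2,\dots,\gamma_{N-1}\},\qquad L=2\sum_{n=1}^N\gamma_nx_n-q^2. \tag{5}$$

Here $\sigma$ is the highest marginal value of a unit of load, and $L/2$ is the surplus under the linear utilities with slopes $\gamma_n$. The next proposition is the tangent-line argument of [5] and [2, Theorem 4], in a form that serves both games.

**Proposition 2.** *Let $\boldsymbol x\ge0$ have finite marginal utilities, let $q\ge0$ be any number, and let $0\le\rho\le1$. If $L\ge\rho\sigma^2$, then $\sum_nU_n(x_n)-q^2/2\ge\rho S^{\mathrm{opt}}$.*

The proof is in Appendix B. Every efficiency guarantee now reduces to a comparison of $L$ with $\sigma^2$.

*1) Two Users:* We begin with the network that has no routing users. This case is included for completeness and is not used later.

**Theorem 1.** *In Game 2, $\mathrm{PoA}_2=1/3$ if $\beta=1$, and $\mathrm{PoA}_2=12/25$ if $\beta=1/2$.*

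The proof is in Appendix C.

*2) Any Number of Users:* The first main result is as follows.

**Theorem 2.** *Consider Game 2 with $\beta=1/2$.*

*(a) We have $\mathrm{PoA}=1/4$.*

*(b) The worst case is reached as $N\to\infty$, and for no finite $N$. More precisely,*

$$\frac14+\frac1{27N}\le\mathrm{PoA}_N\le\frac14+\frac1{2(N-2)},$$

*where the lower bound holds for $N\ge2$ and the upper bound for $N\ge3$.*

The proof is in Appendix D. The idea is that the payments add up to $q^2$, which gives $L\ge q^2$ and settles the matter when $\sigma\le2q$. Any excess of $\sigma$ over $2q$ forces a coding user to send at a rate at least equal to that excess. The surplus from this traffic makes up the difference.

## IV. The Game with Network Coding and Routing Flows: Side Links with Non-Zero Cost

### A. Problem Formulation

Each user $n$ now sends packets marked for routing at rate $y_n$. A coding user also sends packets marked for coding at rate $z_n$, and remedy packets for its partner at rate $v_n$. Its side link has unit price $a_nv_n$ and cost $a_nv_n^2/2$, where $a_n>0$. The delivered rates are

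$$x_1=y_1+\min(z_1,v_N),\qquad x_N=y_N+\min(z_N,v_1),$$

and $x_n=y_n$ for the routing users. The bottleneck load is $q=\sum_{n=1}^Ny_n+\max(z_1,z_N)$.

**Problem 3 (Costly Side Links).** Maximize $\sum_nU_n(x_n)-(q^2+a_1v_1^2+a_Nv_N^2)/2$ over $\boldsymbol y,\boldsymbol z,\boldsymbol v\ge0$.

**Game 3 (Costly Side Links).** A routing user chooses $y_n\ge0$ and receives $U_n(y_n)-y_nq$. A coding user chooses $y_n,z_n,v_n\ge0$ and receives

$$U_n(x_n)-a_nv_n^2-\bigl(y_n+z_n-(1-\beta)\min(z_1,z_N)\bigr)q.$$

### B. Users' Best Responses

As observed in [2, Propositions 3 and 4], no coding takes place at equilibrium.

**Proposition 3.** *A profile is a Nash equilibrium of Game 3 if and only if $\boldsymbol z=\boldsymbol v=0$ and $\boldsymbol y$ is a Nash equilibrium of Game 1.*

The proof is in Appendix E.

### C. Nash Equilibrium and Price-of-Anarchy

The second main result is as follows.

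**Theorem 3.** *Consider Game 3 with any $\beta\in(0,1]$.*

*(a) We have $\mathrm{PoA}=1/5$.*

*(b) The worst case is reached as $N\to\infty$, and for no finite $N$. More precisely, for every $N\ge2$,*

$$\mathrm{PoA}_N=\frac{N+2}{5N+8}.$$

The proof is in Appendix F. Side link costs can only lower the optimum, so Proposition 2 still applies, and the Cauchy–Schwarz inequality finishes the argument. For $N=2$ the formula gives $2/9$, in agreement with the figure of 22% quoted for the static game in [8].

## V. Conclusion

We have reproved the efficiency bounds of [2] by comparing two numbers, $L$ and $\sigma^2$, at an arbitrary equilibrium. The comparison also explains why the two constants differ. Suppose that $\sigma=2q+e$ with $e>0$. Free side links give $L\ge q^2+qe+2e^2$, whereas costly side links give only $L\ge q^2+e^2$. The first expression is at least $\sigma^2/4$, while the second can be as small as $\sigma^2/5$. It would be interesting to extend this approach to networks with several coding pairs.

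## Appendix

### A. Proof of Proposition 1

If user $n$ raises its rate by $\varepsilon>0$, then $b_n$ and $q$ each rise by at most $\varepsilon$. The deviation is not profitable, so

$$U_n(x_n+\varepsilon)-U_n(x_n)\le(b_n+\varepsilon)(q+\varepsilon)-b_nq.$$

Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives (2). In particular, every $\gamma_n$ is finite.

If user $n$ multiplies its rate by $1-\varepsilon$, then the load does not rise, and the billed rate becomes at most $(1-\varepsilon)b_n$. This is because the billed rate is a convex function of the user's own rate and vanishes at zero. Hence

$$U_n(x_n)-U_n((1-\varepsilon)x_n)\ge\varepsilon qb_n,$$

which gives (3) in the same way.

If $x_N<x_1$, a small increase $\varepsilon$ in $x_N$ leaves $q$ unchanged and raises $b_N$ by $\beta\varepsilon$. This gives (4). ∎

### B. Proof of Proposition 2

Let $K=\sum_n(U_n(x_n)-\gamma_nx_n)$. By concavity, $K\ge\sum_nU_n(0)\ge0$. Take any feasible $\tilde{\boldsymbol x}$ for Problem 2, with load $\tilde q$. Each $U_n$ lies below its tangent at $x_n$, and $\sum_n\gamma_n\tilde x_n\le\sigma\tilde q$. Thus

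$$\sum_nU_n(\tilde x_n)-\frac{\tilde q^2}2\le K+\sigma\tilde q-\frac{\tilde q^2}2\le K+\frac{\sigma^2}2.$$

It follows that

$$\sum_nU_n(x_n)-\frac{q^2}2=K+\frac L2\ge\rho\Bigl(K+\frac{\sigma^2}2\Bigr)\ge\rho S^{\mathrm{opt}}.\qquad∎$$

### C. Proof of Theorem 1

Let $\beta\in\{1/2,1\}$. The claimed value is $\rho=3/(2+\beta)^2$. At an equilibrium, $q=x_1\ge x_2$ and $\sigma=\gamma_1+\gamma_2$. Also $q>0$, by (2).

If $x_2<x_1$, user 1 has the first-order condition $\gamma_1=2q-(1-\beta)x_2$. With (3) and (4) for user 2, this yields

$$L\ge3q^2+2(2\beta-1)qx_2\ge3q^2,\qquad \sigma\le(2+\beta)q.$$

If $x_2=x_1$, then (2) and (3) give $q\le\sigma\le2(1+\beta)q$. So $L/\sigma^2=1-(1-q/\sigma)^2$ is at least $7/16$ for $\beta=1$ and at least $5/9$ for $\beta=1/2$. In both cases $L\ge\rho\sigma^2$, and Proposition 2 applies.

For tightness, take $U_1(t)=2t$, $U_2(t)=\beta t$, and $\boldsymbol x=(1,0)$. User 1 is maximizing $2t-t^2$, and user 2 would pay at least $\beta t$ for rate $t$. So $\boldsymbol x$ is an equilibrium. Its surplus is $3/2$, while $x_1=x_2=2+\beta$ achieves $(2+\beta)^2/2$. ∎

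### D. Proof of Theorem 2

*Part (a).* Fix an equilibrium with $x_1\ge x_N$, and put $s=\gamma_1+\gamma_N$. Since $\beta=1/2$, we have $b_1+b_N=x_1$ and $\sum_nb_n=q$. Summing (3) over all users gives

$$L\ge q^2. \tag{6}$$

By (2),

$$s\le2q+x_1,\qquad\gamma_n\le2q\quad(2\le n\le N-1). \tag{7}$$

Next, $\gamma_N(x_1-x_N)\le qx_1/2$. This follows from (4) if $x_N<x_1$, and is trivial otherwise. Using (3) for the routing users, we obtain

$$\sum_{n=1}^N\gamma_nx_n=\sum_{n=2}^{N-1}\gamma_nx_n+sx_1-\gamma_N(x_1-x_N)\ge q(q-x_1)+sx_1-\frac{qx_1}2.$$

That is,

$$L\ge q^2+x_1(2s-3q). \tag{8}$$

If $\sigma\le2q$, then $L\ge\sigma^2/4$ by (6). Otherwise, (7) shows that $\sigma=s=2q+e$ with $0<e\le x_1$, and (8) gives

$$L\ge q^2+e(q+2e)\ge\Bigl(q+\frac e2\Bigr)^2=\frac{\sigma^2}4.$$

By Proposition 2, the efficiency is at least $1/4$.

For tightness, let $k=N-2\ge1$. Give the coding users the utility $t$ and rate $0$. Give each routing user the utility $(1+1/k)t$ and rate $1/k$. Then $q=1$, and the routing users satisfy (1). A coding user who deviates to rate $t$ receives $t-t(1+t)\le0$. So this profile is an equilibrium, and its surplus is $1/2+1/k$. Setting $x_1=x_N=2$ and all other rates to zero achieves surplus $2$. The efficiency is therefore at most $1/4+1/(2k)$, which tends to $1/4$.

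*Part (b).* The example proves the upper bound. For the lower bound, we keep a term that was discarded above. By (1), each routing user has $\gamma_nx_n=qx_n+x_n^2$. So we may add $2R$ to the right sides of (6) and (8), where $R=\sum_{n=2}^{N-1}x_n^2$.

If $\sigma=\gamma_n$ for a routing user, then $\sigma^2\le2q^2+2x_n^2\le2L$. If $\sigma\le3q/2$, then $\sigma^2\le9L/4$. Either way $L\ge4\sigma^2/9$, which is more than we need.

Otherwise, $\sigma=s$ lies in $[3q/2,\,2q+x_1]$. The concave function $t\mapsto q^2+x_1(2t-3q)-t^2/4$ takes the values $7q^2/16$ and $7x_1^2/4$ at the two ends of this interval. It is thus at least $x_1^2/3$ at $t=\sigma$. Since $\sum_{n=1}^{N-1}x_n=q$ and $\sigma\le3q$,

$$L-\frac{\sigma^2}4\ge2R+\frac{x_1^2}3\ge\frac13\sum_{n=1}^{N-1}x_n^2\ge\frac{q^2}{3N}\ge\frac{\sigma^2}{27N}.$$

Proposition 2 completes the proof. ∎

### E. Proof of Proposition 3

A coding user's own remedy rate enters its payoff only through $-a_nv_n^2$, so $\boldsymbol v=0$ at equilibrium. When its partner sends no remedy packets, a rate $z_n>0$ brings the user no utility. Resetting $z_n$ to zero then lowers its payment from at least $(y_n+\beta z_n)q$ to at most $y_nq$. This is a strict gain, because $q\ge z_n>0$. Hence $\boldsymbol z=0$, and the payoffs reduce to those of Game 1.

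Conversely, let $\boldsymbol z=\boldsymbol v=0$, and let $\boldsymbol y$ be an equilibrium of Game 1. By the same two observations, any deviation of a coding user is no better than one with $z_n=v_n=0$. Such deviations, like those of the routing users, are deviations in Game 1 and are not profitable. ∎

### F. Proof of Theorem 3

*Lower bound.* At any feasible point of Problem 3, the delivered rates satisfy

$$\sum_{n=2}^{N-1}x_n+\max(x_1,x_N)\le\sum_{n=1}^Ny_n+\max(z_1,z_N).$$

Side link costs are non-negative, so the optimal value of Problem 3 is at most $S^{\mathrm{opt}}$.

At an equilibrium, Proposition 3 gives $\boldsymbol x=\boldsymbol y$, $q=\sum_nx_n$, and surplus $\sum_nU_n(x_n)-q^2/2$. By (1) and $x_n\le q$,

$$L=q^2+2\sum_{n=1}^Nx_n^2,\qquad\sigma\le2q+x_1+x_N. \tag{9}$$

The Cauchy–Schwarz inequality now gives

$$\sigma^2\le\Bigl(4+\frac12+\frac12\Bigr)(q^2+2x_1^2+2x_N^2)\le5L.$$

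By Proposition 2, the efficiency is at least $1/5$.

For the exact constant, put $\varepsilon=2/(N+2)$ and rewrite the bound on $\sigma$ in (9) as

$$\sigma\le(2-\varepsilon)q+(1+\varepsilon)(x_1+x_N)+\varepsilon\sum_{n=2}^{N-1}x_n.$$

The same inequality yields

$$\sigma^2\le\Bigl((2-\varepsilon)^2+(1+\varepsilon)^2+\frac{(N-2)\varepsilon^2}2\Bigr)L=(5-\varepsilon)L=\frac{5N+8}{N+2}\,L.$$

*Upper bound.* Take $\boldsymbol z=\boldsymbol v=0$, $y_1=y_N=N+4$, and $y_n=2$ for the routing users, so that $q=4N+4$. Let $U_n(t)=(q+y_n)t$, with these values of $q$ and $y_n$ held fixed, and let $a_1=a_N=\eta>0$. By (1) and Proposition 3, this profile is an equilibrium. Its surplus is

$$\frac{q^2}2+\sum_ny_n^2=2(N+2)(5N+8).$$

Here $s=\gamma_1+\gamma_N=2(5N+8)$. The feasible point with $\boldsymbol y=0$ and $z_1=z_N=v_1=v_N=s/(1+2\eta)$ has surplus $2(5N+8)^2/(1+2\eta)$. The efficiency is thus at most $(1+2\eta)(N+2)/(5N+8)$. Letting $\eta\to0$ proves the formula in (b). It decreases strictly to $1/5$ as $N\to\infty$, which proves (a). ∎
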